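# Touching Fatou components and rotations of plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devaney, Fagella, Garijo and Jarque determined how the periodic Fatou components of a hyperbolic quadratic rational map can touch. They deduced criteria for the Julia set to be a Sierpiński curve. We give a short proof of their theorem. The internal rays landing at contact points form a finite plane graph, the map acts on this graph as a rotation, and so the first return map fixes every edge. The argument needs no case analysis and works in every degree.

## 1. Introduction

A hyperbolic quadratic rational map $f$ has one of four types.

- **A:** both critical points lie in the same Fatou component.
- **B:** they lie in different components of the immediate basin of one cycle.
- **C:** they are attracted to the same cycle, but only one lies in its immediate basin.
- **D:** they are attracted to different cycles.

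Let $U_i$, $i\in\mathbb Z/n$, be the components of the immediate basin $U$ of an attracting cycle of period $n$, with $f(U_i)=U_{i+1}$. In type D, let $V_j$, $j\in\mathbb Z/m$, be the components of the other immediate basin $V$. A *Sierpiński curve* is a set homeomorphic to the Sierpiński carpet.

Milnor and Tan Lei [MT] found the first Sierpiński curve Julia set. The following general results are due to Devaney, Fagella, Garijo and Jarque.

**Theorem A** [DFGJ]. *Let $f$ be a hyperbolic quadratic rational map without attracting fixed points, and let $n\ge3$.*

*(a) If $f$ has type C or D and $i\ne k$, then $\partial U_i\cap\partial U_k$ is empty or is a single point $p$. In the latter case $f^j(p)=p$ for some divisor $j<n$ of $n$.*

*(b) Let $f$ have type D with $\gcd(n,m)=1$. If the $\partial U_i$ are pairwise disjoint and the $\partial V_j$ are pairwise disjoint, then $\partial U_i\cap\partial V_j=\emptyset$ for all $i,j$.*

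**Theorem B** [DFGJ]. *Let $f$ be a hyperbolic quadratic rational map with Julia set $J$.*

*(a) In type A, $J$ is not a Sierpiński curve.*

*(b) In type B with $n\le4$, $J$ is not a Sierpiński curve.*

*(c) In type C with $n\ge3$, suppose that $\partial U$ contains no fixed point of $f^j$ for any divisor $j<n$ of $n$. Then $J$ is a Sierpiński curve.*

*(d) In type D with $n,m\ge3$ coprime, suppose that the condition in (c) holds for both $(U,n)$ and $(V,m)$. Then $J$ is a Sierpiński curve.*

### The previous proof

The difficulty lies in Theorem A(a). The only earlier proof I know is the one in [DFGJ]. It starts from Pilgrim's theorem [P2] that the $U_i$ are Jordan domains. It then proves two lemmas on triples of Jordan domains and a lemma on the interlacing of orbits of angle doubling. With these it excludes, in turn, contact points whose orbit under $f^n$ is prefixed, has period two, or is longer or infinite. The case $k-i=n/2$ needs a further argument, using monotone sequences of angles.

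There are related results in all degrees. Pilgrim characterized carpet Julia sets by the absence of periodic arcs ([P1, Corollary 5.18]; see [DL, §4]). Rossetti [Ro] found periodic points on common boundaries of basins. These statements do not bound the number or the period of the contact points, and we do not use them.

### What is new

We replace the lemmas and cases above by one argument, which proves more.

**Theorem 1.** *Let $f$ be a hyperbolic postcritically finite rational map of any degree. Let $U_i$, $i\in\mathbb Z/n$, $n\ge2$, be a cycle of Fatou components in which only $U_0$ contains a critical point. Then every internal ray of $U_i$ that lands on some $\partial U_k$, $k\ne i$, is fixed by $f^n$.*

In the quadratic case each $U_i$ has just one fixed ray, and Theorem A(a) follows at once. The proof uses no combinatorics of angle doubling. It also does not need the $U_i$ to be Jordan domains, so Theorem A no longer depends on Pilgrim's theorem.

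The new argument is in Section 3. The short deductions of Theorems A(b) and B in Section 4 follow the ideas of [DFGJ]. So does Section 5, which recovers their application to period three (Theorem C). We assume no result of [DFGJ].

## 2. Standard facts

**(F1) Centres** [R1, Main Theorem], [MSS]. If $f$ has type B, C or D, there is a hyperbolic postcritically finite quadratic map $f_0$ of the same type, together with a homeomorphism of the sphere that carries $J(f)$ to $J(f_0)$ and conjugates $f$ to $f_0$ near these sets. So in Theorems A and B(b)–(d) we may assume that $f$ is postcritically finite.

**(F2) Rays** [M, §§9, 17, 19]. Let $f$ be hyperbolic and postcritically finite. Then $J$ is connected, locally connected and nowhere dense. Each Fatou component $W$ is an eventually periodic disc. It has a *centre*, its unique point that eventually maps to a superattracting cycle.

A Riemann map $\mathbb D\to W$ sending $0$ to the centre extends continuously to $\overline{\mathbb D}$. The images of the closed radii are the *(internal) rays* of $W$. Every point of $\partial W$ is the landing point of a ray, and $f$ maps rays homeomorphically onto rays. If $(U_i)$ is a cycle of period $n$ and $f^n|U_i$ has degree $d$, the rays of $U_i$ can be labelled by their angles $t\in\mathbb R/\mathbb Z$ so that $f^n(R_i(t))=R_i(dt)$.

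Since $f$ is injective near each point of $J$, we have:

> $(*)$ Distinct rays with a common landing point have distinct images.

The next two facts are not used for Theorem 1 or Theorem A.

**(F3) Whyburn** [W]. A nowhere dense, locally connected continuum in the sphere is a Sierpiński curve if and only if its complementary components are Jordan domains with pairwise disjoint closures.

**(F4) Pilgrim** [P2, Theorem 1.1]. If a postcritically finite quadratic rational map is not conjugate to a polynomial, all its Fatou components are Jordan domains.

## 3. Proof of Theorem 1

The first lemma is a form of the classical principle that an injective expanding self-map of a compact space exists only when the space is finite (compare [M, §18]).

**Lemma 2.** *Let $\mu(x)=dx$ on the torus $(\mathbb R/\mathbb Z)^2$, with $d\ge2$ an integer. If $\mu$ maps a compact set $X$ injectively into itself, then $X$ is finite.*

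*Proof.* The map $\mu$ multiplies small distances by $d$. By compactness and injectivity, points of $X$ with close images are close. So there is $\delta>0$ such that, for $x,y\in X$,
$$|\mu x-\mu y|<\delta\quad\Longrightarrow\quad |x-y|=|\mu x-\mu y|/d .$$
By induction, $|\mu^kx-\mu^ky|<\delta$ implies $|x-y|<\delta/d^k$. Hence any $N$ distinct points of $X$ have pairwise distances at least $\delta$ after enough iterations. This bounds $N$ in terms of $\delta$. ∎

The second lemma concerns only graphs. In a finite graph embedded in the oriented sphere, the edges at each vertex have a cyclic order. If the graph is connected, its faces are discs, and the cyclic orders determine their oriented boundary walks. Multiple edges are allowed.

**Lemma 3.** *Let $G$ be a finite bipartite graph in the sphere, with black vertices $u_i$, $i\in\mathbb Z/n$. Suppose that every white vertex has at least two distinct neighbours. Let $F$ be an automorphism of $G$ with $F(u_i)=u_{i+1}$ that preserves the cyclic order at every vertex other than $u_0$. Then $F^n$ is the identity.*

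*Proof.* We may assume that $G$ has an edge. Let $H$ be the component containing $u_0$. Every component is an image of $H$ under a power of $F$, so it suffices to show that $F^n$ is the identity on $H$. Note that $H$ has at least two black vertices.

*Step 1: $H-u_0$ is connected.* Fix a white vertex $w$ of $H$, and let $u$ be a black vertex of $H$ farthest from $w$. Shortest paths from $w$ to the other black vertices avoid $u$, and every white vertex has a neighbour other than $u$. So $H-u$ is connected. A power of $F$ carries $H-u$ to $H-u_0$.

*Step 2: $F$ also preserves the cyclic order at $u_0$.* Let $T$ be a spanning tree of $H-u_0$. The complement of $T$ is a disc, in which the edges at $u_0$ run from $u_0$ to the boundary without crossing. Their cyclic order at $u_0$ can therefore be read off by walking around $T$. In the same way, the cyclic order at $u_1$ can be read off by walking around $F(T)$. These two walks correspond under $F$, because $F$ preserves the cyclic order at every vertex of $T$.

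*Step 3: counting fixed cells.* Let $k\ge1$ be least with $F^k(H)=H$, and put $h=F^k|H$. Then $k$ divides $n$. Also $k<n$, since $H$ has a second black vertex. Thus $h(u_0)\ne u_0$.

Orient the edges of $H$ from black to white, and orient its faces as subsets of the sphere. Since $h$ preserves all cyclic orders, it permutes the vertices, oriented edges and oriented faces, compatibly with the boundary maps. It acts trivially on the homology of the sphere. The alternating sums of traces on chains and on homology agree (Hopf's trace formula [Mu, §22]). So every power of $h$ satisfies
$$\#\{\text{fixed vertices}\}-\#\{\text{fixed edges}\}+\#\{\text{fixed faces}\}=2 .$$

In particular, $h$ fixes at least two cells that are vertices or faces. Its power $F^n|H$ fixes these two cells and also $u_0$. By the same formula, $F^n$ fixes an edge of $H$. If $F^n$ fixes an edge, it fixes both ends, and hence all the edges at those ends, because it preserves cyclic orders. Since $H$ is connected, $F^n$ is the identity on $H$. ∎

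Step 3 is a combinatorial form of the classical theorem of Brouwer, Kerékjártó and Eilenberg that a periodic orientation-preserving homeomorphism of the sphere is conjugate to a rotation.

**Proof of Theorem 1.** Let $P$ be the set of ordered pairs $(R,R')$ of rays that belong to two different components of the cycle and land at the same point. Then $f$ maps $P$ into itself.

*This map is injective.* Suppose that $(R,R')$ and $(S,S')$ have the same image. Since $f$ permutes the $U_i$, the rays $R,S$ belong to one component and $R',S'$ to another. One of these two components, say the first, is not $U_0$. Then $f$ is injective on it, so $R=S$. Now $R'$ and $S'$ have the same landing point and the same image, so $R'=S'$ by $(*)$.

*The set $P$ is finite.* For $i\ne k$, the set
$$X_{ik}=\{(s,t):(R_i(s),R_k(t))\in P\}$$
is compact, because landing points depend continuously on the angle. The map $f^n$ acts on it injectively, as multiplication by $d=\deg(f|U_0)\ge2$. So $X_{ik}$ is finite by Lemma 2.

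Thus $f$ permutes $P$. Let $G$ be the graph whose edges are the rays occurring in $P$. Its black vertices are the centres $u_i$ of the $U_i$, and its white vertices are the landing points of these rays. Every white vertex has at least two distinct neighbours, and $f$ induces an automorphism of $G$ with $f(u_i)=u_{i+1}$.

Near every vertex other than $u_0$, the map $f$ is an orientation-preserving homeomorphism, so it preserves the cyclic order there. By Lemma 3, $f^n$ fixes every edge of $G$. ∎

## 4. Proofs of Theorems A and B

Except in B(a), we assume by (F1) that $f$ is postcritically finite.

**Proof of A(a).** In types C and D, the set $U$ contains exactly one critical point, and we label the components so that it lies in $U_0$. Then $f^n$ doubles angles, so $R_i(0)$ is the only ray of $U_i$ that it fixes. The landing points $\beta_i$ of these rays therefore satisfy $f(\beta_i)=\beta_{i+1}$.

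Let $p\in\partial U_i\cap\partial U_k$ with $0\le i<k<n$. By Theorem 1, $p=\beta_i=\beta_k$. So $p$ is unique, and it is fixed by both $f^{k-i}$ and $f^n$. Hence it is fixed by $f^j$, where $j=\gcd(k-i,n)<n$. ∎

This proof also applies when $n=2$, and when $f$ has an attracting fixed point.

**Proof of A(b).** First, $m\ge3$. The value $m=1$ is excluded by hypothesis. If $m=2$, the fixed rays of $V_0$ and $V_1$ would land on a second cycle of period two. This is impossible, since $f^2$ has only five fixed points and three of them are fixed by $f$.

Suppose that $p\in\partial U_i\cap\partial V_j$. By the Chinese remainder theorem, the orbit of $p$ contains a point $p_{ab}\in\partial U_a\cap\partial V_b$ for every pair $(a,b)$. These $nm$ points are distinct, by the disjointness hypotheses. Join the centre of $U_a$ to the centre of $V_b$ by two rays landing at $p_{ab}$. This embeds the complete bipartite graph $K_{n,m}$ in the sphere, which is impossible because it contains $K_{3,3}$. ∎

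**Proof of B(a).** If $J$ were connected, every Fatou component would be a disc. By the Riemann–Hurwitz formula, $f$ would have degree three on the component containing both critical points. So $J$ is disconnected. ∎

**Proof of B(b).** In type B we have $n\ge2$, and $f^n$ multiplies angles by $4$. So it fixes three rays in each $U_i$. If $J$ is a Sierpiński curve, then by (F3) these $3n$ rays land at distinct points, each of exact period $n$. The map $f^n$ also fixes the $n$ centres and the three fixed points of $f$, which are distinct by hyperbolicity. Since $f^n$ has $2^n+1$ fixed points,
$$4n+3\le 2^n+1 .$$
This fails for $n=2,3,4$. ∎

**Proof of B(c) and B(d).** Here $f$ has no attracting fixed point. Apply A(a) to each attracting cycle, and then A(b) in case (d). This shows that the periodic Fatou components have pairwise disjoint closures. By (F4), all Fatou components are Jordan domains. Hence no two distinct rays of periodic components land together.

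Every ray eventually maps to a ray of a periodic component. So by $(*)$, no two distinct rays land together at all. Thus all Fatou components have pairwise disjoint closures, and $J$ is a Sierpiński curve by (F2) and (F3). ∎

## 5. The application to period three

Consider the family
$$f_a(z)=\frac{(z-1)\bigl(z-\frac a{2-a}\bigr)}{z^2},\qquad a\in\mathbb C\setminus\{0,2\}.$$
It has the superattracting cycle $0\mapsto\infty\mapsto1\mapsto0$, with immediate basin $U$, and the free critical point $a$. Let $B$ be the set of parameters of type B. We use Rees's description of this parameter plane [R2, §2.2], given there in the coordinate $a/(2-a)$. There are parameters $x,\bar x$ with the following properties.

- The set $\mathbb C\setminus(B\cup\{0,x,\bar x\})$ has three components $\Omega_1,\Omega_2,\Omega_3$. They contain parameters for which $f_a$ is conjugate to the airplane, rabbit and co-rabbit polynomial, respectively.
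- The parameters in $B$ whose free critical value has Böttcher coordinate in $[0,1)$ form six parameter rays, which land at $0$, $x$ and $\bar x$.

**Theorem C** [DFGJ]. *If $a\in B\cup\Omega_2\cup\Omega_3$, then $J(f_a)$ is not a Sierpiński curve. If $a\in\Omega_1$, it is a Sierpiński curve in each of the following cases:*

- *$f_a$ has type C;*
- *$f_a$ has type D with $m\ge3$ and $3\nmid m$, and $\partial V$ contains no fixed point of $f_a^j$ for any divisor $j<m$ of $m$.*

*Proof.* For $a\in B$, apply B(b).

Let $\Theta$ be the union of the six parameter rays and $\{0,x,\bar x\}$. It is closed and disjoint from the $\Omega_i$. For $a\notin\Theta\cup\{2\}$, the three rays of angle $0$ in $U$ avoid the free critical value. They can therefore be continued indefinitely by pulling back, and they move holomorphically, locally in $a$.

By the $\lambda$-lemma [MSS], a holomorphic motion of a set extends to a motion of its closure by homeomorphisms. So the property that *the closures of the three rays have a common point* is locally constant on $\mathbb C\setminus(\Theta\cup\{2\})$. Each $\Omega_i$ lies in one component of $\mathbb C\setminus\Theta$, and deleting the point $2$ does not disconnect that component. Hence the property is constant on each $\Omega_i\setminus\{2\}$.

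The three periodic bounded components have a common boundary point for the rabbit and co-rabbit, where the three rays land. They have no common boundary point for the airplane. So the property holds on $\Omega_2\cup\Omega_3$, and there $J(f_a)$ is not a Sierpiński curve, by (F3). It fails on $\Omega_1$.

Now let $a\in\Omega_1$ be as in the statement. By (F1), (F2) and (F4), the map $f_a^3$ on $\partial U_i$ is conjugate to angle doubling. Its only fixed point there is the landing point of the ray of angle $0$. A fixed point of $f_a$ in $\partial U$ would lie on all three boundaries, so all three rays would land at it. Hence there is no such point, and B(c) or B(d) applies. ∎
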